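# Limits and colimits of ionads without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner proved that the 2-category of bounded ionads is complete and cocomplete. We determine how far boundedness can be dropped. If the universe is Mahlo, the 2-category of *all* ionads is cocomplete. This is sharp: if there are arbitrarily large strongly compact cardinals, it is cocomplete if and only if the universe is Mahlo. In every universe, cocompleteness is equivalent to a fixed point property of left exact set functors, and equalisers and cofiltered limits exist. Binary products, however, can fail. Under the singular cardinal hypothesis, the 2-category of ionads is complete and cocomplete if and only if every ionad is bounded.

## 1. Introduction

We work in ZFC with a fixed uncountable strongly inaccessible cardinal $\theta$. We write $\mathbf{Set}$ for the category of sets in the universe $V_\theta$. *Small* means of cardinality $<\theta$, and small sets are tacitly replaced by copies in $V_\theta$. *Lex* means finite-limit-preserving. Regular cardinals are infinite. Recall that $\theta$ is *Mahlo* if every closed unbounded (club) subset of $\theta$ contains a regular cardinal.

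An *ionad* [G] is a small set $X$ with a lex comonad $I$ on $\mathbf{Set}^X$. Let $U_X:\mathbf O(X)\to\mathbf{Set}^X$ be the forgetful functor from its coalgebras. A map $X\to Y$ is a function $f$ together with a functor $f^*:\mathbf O(Y)\to\mathbf O(X)$ such that $U_Xf^*=f^{-1}U_Y$. A 2-cell is a natural transformation $f^*\Rightarrow g^*$. This defines a 2-category $\mathbf{Ion}$. An ionad is *bounded* if $I$ is accessible. As in [G], limits and colimits in $\mathbf{Ion}$ are small, strict and weighted.

### Previous results

Garner's main theorems say that bounded ionads form a complete and cocomplete 2-category [G, Theorems 6.2 and 6.3]. For $\mathbf{Ion}$ itself he constructs only coproducts, tensors and a terminal object, and he describes it as having "rather few" limits and colimits.

Fairbanks, Carlson and Spivak [FCS] embed ionads in the category of all comonads on $\mathbf{Set}$ and continuous maps. They prove that this larger category is complete and that its *accessible* objects form a cocomplete category. Thus their colimit theorem retains accessibility, while their limit theorem gives up left exactness. Di Liberti [DL] generalises in another direction, to large categories of points.

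Unbounded ionads exist if $\theta$ is a limit of measurable cardinals, by constructions of Reiterman [R] and Blass [B]; see [G, Remark 3.8]. Adámek, Koubek and Trnková [AKT] proved it consistent that every lex functor from a presheaf category to $\mathbf{Set}$ is accessible, in which case every ionad is bounded. To my knowledge, the completeness and cocompleteness of $\mathbf{Ion}$ in the presence of unbounded ionads have not been determined before.

### New results

Let $\kappa<\theta$ be regular. Call a lex functor between powers of $\mathbf{Set}$ *$\kappa$-tame* if it preserves intersections of decreasing $\kappa$-indexed chains of subobjects. Call it *tame* if it is $\kappa$-tame for some $\kappa$. An ionad is ($\kappa$-)tame if its comonad is. A bounded ionad is $\kappa$-tame for all sufficiently large regular $\kappa$, by Lemma 3.2(b).

**Theorem A (colimits).**

1. For each regular $\kappa<\theta$, weighted colimits of $\kappa$-tame ionads exist in $\mathbf{Ion}$ and are $\kappa$-tame.
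2. The following are equivalent:
   - (a) $\mathbf{Ion}$ is cocomplete;
   - (b) the two points $1\rightrightarrows X$ of every two-point ionad have a coequaliser;
   - (c) every lex $F:\mathbf{Set}\to\mathbf{Set}$ satisfies $|F\lambda|\le\lambda$ for some infinite cardinal $\lambda<\theta$;
   - (d) every ionad is tame.
3. If $\theta$ is Mahlo, then $\mathbf{Ion}$ is cocomplete.
4. If $V_\theta$ satisfies "there are arbitrarily large strongly compact cardinals", then $\mathbf{Ion}$ is cocomplete if and only if $\theta$ is Mahlo.

By SCH we mean that $2^\lambda=\lambda^+$ for all sufficiently large singular strong limit $\lambda<\theta$. This holds under GCH. By Solovay [So], it also holds if $V_\theta$ has a strongly compact cardinal.

**Theorem B (limits).**

1. $\mathbf{Ion}$ has equalisers, cofiltered limits, and the conical limit of every diagram with at most one unbounded vertex.
2. If $\theta$ is a limit of measurable cardinals, there is an $\omega$-tame two-point ionad $X$ such that $X\times X$ does not exist.
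3. Assume SCH. A tame ionad $X$ is bounded if and only if $X\times Y$ exists for every ionad $Y$. Consequently, $\mathbf{Ion}$ is complete and cocomplete if and only if every ionad is bounded.

For example, if $\theta$ is a Mahlo limit of measurable cardinals, then $\mathbf{Ion}$ is cocomplete but not complete. If $\theta$ is the least inaccessible limit of strongly compact cardinals, it is neither. All the non-existence statements hold already in the underlying 1-category.

I do not know whether SCH can be removed from Theorem B(3), or whether $\mathbf{Ion}$ can be complete without being cocomplete.

## 2. Preliminaries on ionads

Write $\Pi_f$ for the right adjoint of $f^{-1}$. We use the following facts from [G].

**(G1)** [G, Proposition 6.1] $\mathbf{Ion}$ has coproducts and tensors. The comonad of $\sum_kX_k$ is $\prod_kI_k$. The comonad of $\mathbf C\otimes X$ sends $(A_c)_{c\in\mathbf C}$ to $\big(I(\prod_{c\to c'}A_{c'})\big)_c$.

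**(G2)** [G, Remark 4.5, after taking mates] Maps $(X,I)\to(Y,J)$ over a function $f$ correspond to comonad morphisms $f^{-1}J\Pi_f\to I$. Thus the points functor $\mathbf{Ion}\to\mathbf{Set}$ is a fibration. Its fibre over $X$ is the opposite of the category of lex comonads on $\mathbf{Set}^X$.

**(G3)** [G, Example 4.6 and Remark 4.7] Let $\mathbf B$ be small with finite limits, and let $M:\mathbf B\to\mathbf{Set}^Y$ be lex. There are an ionad structure on $Y$ and a lift $\overline M:\mathbf B\to\mathbf O(Y)$ of $M$ with the following property. For every ionad $X$ and function $f:X\to Y$, each lift of $f^{-1}M$ to $\mathbf O(X)$ equals $f^*\overline M$ for a unique map $(f,f^*)$.

It is immediate from the definitions that maps from the terminal ionad $1$ to $X$ are just the points of $X$.

For a small set $S$, let $\mathcal L_S$ be the category of lex functors $\mathbf{Set}^S\to\mathbf{Set}$. The *Artin gluing* $\mathrm{Gl}(H)$ of $H\in\mathcal L_S$ is the ionad on $\{*\}\sqcup S$ with comonad
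$$(A_*,A)\longmapsto(A_*\times HA,\ A).$$
Its coalgebras are the triples $(A_*,A,c:A_*\to HA)$. A morphism $H\to H'$ induces a map $\mathrm{Gl}(H')\to\mathrm{Gl}(H)$.

For an ionad $(X,I)$, a point $x$ and a function $d:S\to X$, define $N_{x,d}\in\mathcal L_S$ by $N_{x,d}(A)=(I\Pi_dA)(x)$. We need two cases:

- for $d=\mathrm{id}_X$, this is the component $I_x$ of $I$;
- for $X=\mathrm{Gl}(H)$, $x=*$ and $d$ the inclusion, it is $H$.

**Lemma 2.1.** If $X\times Y$ exists, then $N_{x,d}$ and $N_{y,e}$ have a coproduct in $\mathcal L_S$, for all $x\in X$, $y\in Y$, $d:S\to X$ and $e:S\to Y$.

*Proof.* A map $\mathrm{Gl}(H)\to X$ over the function $(x,d)$ is a natural transformation $\mathrm{ev}_xU_X\Rightarrow Hd^{-1}U_X$. The right adjoint of $d^{-1}U_X$ is $\Pi_d$ followed by the cofree functor. Taking mates, such maps correspond to morphisms $N_{x,d}\to H$, naturally in $H$.

The points functor is representable, so the points of $X\times Y$ are the pairs of points. The universal property of the product now gives
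$$\mathcal L_S(N_{(x,y),(d,e)},H)\cong\mathcal L_S(N_{x,d},H)\times\mathcal L_S(N_{y,e},H),$$
naturally in $H$. ∎

## 3. Filters and tameness

We identify $A\in\mathbf{Set}^S$ with the set $\bigsqcup_sA_s$ over $S$. Subobjects are then subsets. If $\Delta D$ denotes the constant family at $D$, then morphisms $A\to\Delta D$ are functions $A\to D$.

Let $F\in\mathcal L_S$. For $B\subseteq A$ we regard $FB$ as a subset of $FA$. As in [B, AKT], each $a\in FA$ determines a possibly improper filter
$$\Phi_a=\{B\subseteq A: a\in FB\}.$$
Preservation of equalisers and pullbacks gives the following.

**(F1)** $Ff(a)=Fg(a)$ if and only if $f$ and $g$ agree on a member of $\Phi_a$.

**(F2)** $\Phi_{Ff(a)}$ is the image filter $\{B:f^{-1}B\in\Phi_a\}$.

Put $\varphi_F(\delta)=|F\Delta\delta|$. Call $\lambda<\theta$ *$F$-closed* if it is an uncountable strong limit cardinal and $\varphi_F(\delta)<\lambda$ for all $\delta<\lambda$. The $F$-closed cardinals form a club in $\theta$. So, for each regular $\kappa<\theta$, those of cofinality $\kappa$ form a stationary set.

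An ultrafilter on a regular cardinal is *uniform* if it contains all nonempty final segments.

**Lemma 3.1.** Let $\kappa$ be regular. Suppose that $F$ fails to preserve the union of some increasing $\kappa$-chain of subobjects. Then there is a uniform ultrafilter $\mathcal U$ on $\kappa$ with $|\delta^\kappa/\mathcal U|\le\varphi_F(\delta)$ for all $\delta<\theta$.

*Proof.* Let $A=\bigcup_{i<\kappa}A_i$, and let $a\in FA$ lie in no $FA_i$. Define $r:A\to\kappa$ by $r(x)=\min\{i:x\in A_i\}$. The image of $\Phi_a$ under $r$ contains no bounded set, so it extends to a uniform ultrafilter $\mathcal U$. If $g,h:\kappa\to\delta$ differ modulo $\mathcal U$, then $F(gr)(a)\ne F(hr)(a)$ by (F1). ∎

**Lemma 3.2.** Let $F\in\mathcal L_S$ and let $\kappa<\theta$ be regular.

- (a) If $\lambda$ is an infinite cardinal of cofinality $\kappa$ and $\varphi_F(\lambda)\le\lambda$, then $F$ preserves unions of $\kappa$-chains.
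- (b) If $F$ preserves unions of $\kappa$-chains, then $F$ is $\kappa$-tame.
- (c) If $F$ is $\kappa$-tame and $\lambda$ is $F$-closed of cofinality $\kappa$, then $\varphi_F(2^\lambda)\le2^\lambda$.

*Proof.* In (a) and (c), let $(\lambda_i)_{i<\kappa}$ be an increasing sequence of ordinals cofinal in $\lambda$.

(a) Given functions $g_\xi:\kappa\to\lambda$ for $\xi<\lambda$, choose $g(i)\in\lambda\setminus\{g_\xi(i):\xi<\lambda_i\}$. Then $g$ differs from each $g_\xi$ throughout a final segment. Hence $|\lambda^\kappa/\mathcal U|>\lambda$ for every uniform $\mathcal U$. Now apply Lemma 3.1.

(b) Let $B_i\subseteq A$ decrease to $B$, and let $a\in\bigcap_iFB_i$. The sets $A_i=B\cup(A\setminus B_i)$ increase to $A$, so some $A_i$ lies in $\Phi_a$. Then $B=A_i\cap B_i\in\Phi_a$.

(c) The kernel pairs of the restriction maps $\Delta2^\lambda\to\Delta2^{\lambda_i}$ decrease to the diagonal. Hence $F\Delta2^\lambda\to\prod_iF\Delta2^{\lambda_i}$ is injective. Its codomain has cardinality at most $\lambda^\kappa\le2^\lambda$. ∎

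## 4. Colimits and fixed points

We use the same candidate coequaliser as Garner. His accessibility argument is replaced by a bound on *quotients* of coalgebras, in the spirit of the final sequence of an endofunctor [W].

**Proposition 4.1.** If $(Y,J)$ is $\kappa$-tame, then any pair $f,g:(X,I)\rightrightarrows(Y,J)$ has a coequaliser in $\mathbf{Ion}$, and this coequaliser is $\kappa$-tame.

*Proof.* Let $q:Y\to Z$ be the coequaliser of the underlying functions. Let $\mathcal E$ be the strict equaliser of $f^*$ and $g^*$. Since $q^{-1}$ is the strict equaliser of $f^{-1}$ and $g^{-1}$, we can describe $\mathcal E$ as follows.

- An object is a $W\in\mathbf{Set}^Z$ with a $J$-coalgebra structure on $q^{-1}W$ whose images under $f^*$ and $g^*$ coincide.
- A morphism is an $h:W\to W'$ such that $q^{-1}h$ is a coalgebra morphism.

Let $V:\mathcal E\to\mathbf{Set}^Z$ be the forgetful functor.

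*Step 1: $V$ strictly creates small colimits and finite limits.* Take a diagram in $\mathcal E$, and let $W$ be the colimit or finite limit of its image under $V$. This is preserved by $q^{-1}$, and $U_Y$ creates a unique compatible coalgebra structure on $q^{-1}W$. Its images under $f^*$ and $g^*$ are compatible with the same universal (co)cone on the same diagram of $I$-coalgebras. They coincide because $U_X$ also creates these (co)limits. The universal property in $\mathcal E$ follows from those in $\mathbf{Set}^Z$ and $\mathbf O(Y)$.

*Step 2: subobjects.* The functor $H=\Pi_qJq^{-1}$ is lex and $\kappa$-tame. The structure on an object $W$ of $\mathcal E$ transposes to a map $c:W\to HW$. We claim:

$(*)$ If $W'\subseteq W$ and $c(W')\subseteq HW'$, then $W'$ is a subobject of $W$ in $\mathcal E$.

Indeed, $q^{-1}W'$ is a subcoalgebra because $J$ preserves monomorphisms. Its images under $f^*$ and $g^*$ are subcoalgebras of the same $I$-coalgebra with the same carrier. They coincide because $I$ preserves monomorphisms.

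*Step 3: $V$ has a right adjoint.* Fix $A\in\mathbf{Set}^Z$. For $\alpha\le\kappa$, define recursively
$$T_\alpha=A\times\prod_{\beta<\alpha}HT_\beta .$$
Given $W\in\mathcal E$ and $u:VW\to A$, define
$$t_\alpha=\big(u,(Ht_\beta\circ c)_{\beta<\alpha}\big):W\to T_\alpha .$$
Let $R_\alpha\subseteq W\times W$ be the kernel pair of $t_\alpha$. Let $e:W\times W\to H(W\times W)$ be the structure map of the product in $\mathcal E$. Since $H$ is lex,
$$R_\alpha=R_0\cap\bigcap_{\beta<\alpha}e^{-1}(HR_\beta).$$
Thus the $R_\alpha$ decrease, and $R_\kappa=\bigcap_{\alpha<\kappa}R_\alpha$. Tameness gives
$$e(R_\kappa)\subseteq\bigcap_{\beta<\kappa}HR_\beta=HR_\kappa .$$

By $(*)$, the pair $R_\kappa\rightrightarrows W$ lies in $\mathcal E$. By Step 1, it has a coequaliser in $\mathcal E$ carried by the image of $t_\kappa$. Moreover, $u$ factors through this coequaliser.

The object $T_\kappa$ does not depend on $W$ or $u$. So the objects of $\mathcal E$ carried by subobjects of $T_\kappa$, together with their maps to $A$, form a small solution set. The category $\mathcal E$ is locally small and cocomplete, and $V$ is cocontinuous. The general adjoint functor theorem therefore gives $V\dashv G$.

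*Step 4: the universal property.* By Step 1 and Beck's theorem, $V$ is strictly comonadic, and $VG$ is lex. Hence $(Z,VG)$ is an ionad with $\mathbf O(Z)\cong\mathcal E$ over $\mathbf{Set}^Z$. The set $Z$ is a coequaliser, and $\mathcal E$ is an equaliser in the 2-category of categories. It follows that, for every ionad $P$, the category $\mathbf{Ion}(Z,P)$ is the equaliser of $\mathbf{Ion}(Y,P)\rightrightarrows\mathbf{Ion}(X,P)$.

*Step 5: tameness.* Let $A_i\subseteq A$, for $i<\kappa$, decrease to $A_\infty$. Put $N=\bigcap_iVGA_i$. By tameness of $H$ and $(*)$, $N$ is a subobject of $GA$ in $\mathcal E$. The counit maps $N$ into $A_\infty$, so $N\to GA$ factors through $GA_\infty$. Thus $N=VGA_\infty$. ∎

**Proof of Theorem A(1).** The formulas in (G1) show that coproducts and tensors of $\kappa$-tame ionads are $\kappa$-tame. Every weighted colimit is a coequaliser of two maps between coproducts of tensors [Ke, §3.10]. Apply Proposition 4.1. ∎

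**Proposition 4.2.** Let $F:\mathbf{Set}\to\mathbf{Set}$ be lex. If the two points $1\rightrightarrows\mathrm{Gl}(F)$ have a coequaliser, then $|F\lambda|\le\lambda$ for some infinite $\lambda<\theta$.

*Proof.* Let $q:\mathrm{Gl}(F)\to Q$ be the coequaliser, and let $z$ be the common image of the two points. The functor $L=\mathrm{ev}_zU_Q:\mathbf O(Q)\to\mathbf{Set}$ has a right adjoint $R$. We have $q^*P=(LP,LP,c_P)$ for a natural transformation $c:L\Rightarrow FL$.

We claim that every coalgebra $w:W\to FW$ for the endofunctor $F$ has the form $(LP,c_P)$. Choose a small full subcategory $\mathbf B$ of $F$-coalgebras that contains $(W,w)$ and is closed under finite limits. The forgetful functor $M:\mathbf B\to\mathbf{Set}$ is lex. By (G3), there are a one-point ionad $Y$ and a map $h:\mathrm{Gl}(F)\to Y$ such that
$$h^*\overline M(B,b)=(B,B,b).$$
There is only one map $1\to Y$, so $h=kq$ for some $k$. Then $P=k^*\overline M(W,w)$ proves the claim.

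Now consider coalgebras for the endofunctor $\omega\times F(-)$. The set $LR\omega$ is one, via the counit and $c_{R\omega}$. By the claim, any other has the form $(LP,(u,c_P))$ with $u:LP\to\omega$. Applying $L$ to the transpose $P\to R\omega$ gives a coalgebra morphism to $LR\omega$. Thus $LR\omega$ is weakly terminal.

This category of coalgebras is locally small and cocomplete, so it has a terminal object $C$ (the dual of [ML, V.6, Theorem 1]). By Lambek's lemma, $C\cong\omega\times FC$. Since $F1=1$, the singleton carries a coalgebra structure. Hence $C$ is nonempty, and therefore so is $FC$. So $\lambda=|C|$ is infinite and $|F\lambda|\le\lambda$. ∎

**Proof of Theorem A(2).** The implication (a)⇒(b) is trivial, and (b)⇒(c) is Proposition 4.2. The implication (d)⇒(a) follows from (G1) and Proposition 4.1.

For (c)⇒(d), let $(X,I)$ be an ionad. Apply (c) to the lex functor $F(D)=\prod_{x\in X}I_x(\Delta D)$, obtaining $\lambda$. Every factor of $F\lambda$ is nonempty, so $\varphi_{I_x}(\lambda)\le\lambda$ for all $x$. By Lemma 3.2(a) and (b), $I$ is $\operatorname{cf}(\lambda)$-tame. ∎

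## 5. Mahlo universes

The next lemma can also be deduced from Kanamori's work on least functions and irregular ultrafilters [Ka]. We give a direct proof using Todorcevic's walks on ordinals [T].

**Lemma 5.1.** Let $\kappa<\theta$ be an uncountable regular cardinal with a club $C$ consisting of singular limit ordinals. For every uniform ultrafilter $\mathcal U$ on $\kappa$, there is $\delta<\kappa$ with $|\delta^\kappa/\mathcal U|\ge\kappa$.

*Proof.* For $0<\gamma<\kappa$, choose a cofinal subset $C_\gamma\subseteq\gamma$ as follows.

- If $\gamma=\beta+1$, take $\{\beta\}$.
- If $\gamma\in C$, take a set of order type $\operatorname{cf}\gamma$ whose minimum is at least $\operatorname{cf}\gamma$.
- If $\gamma\notin C$ is a limit, take a nonempty final segment of $\gamma$ disjoint from $C$.

Then
$$\delta\in C\ \text{ and }\ \min C_\gamma<\delta<\gamma\quad\Longrightarrow\quad\operatorname{otp}C_\gamma<\delta. \tag{1}$$

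For $\alpha,\beta<\kappa$, put $w(\alpha,\beta,0)=\beta$. Given $\gamma=w(\alpha,\beta,n)$, let $w(\alpha,\beta,n+1)$ be $\min(C_\gamma\setminus\alpha)$ if $\gamma>\alpha$, and $\gamma$ otherwise. This sequence strictly decreases until it is at most $\alpha$, and is then constant. Induction on $n$ gives
$$\alpha\le\alpha'<w(\alpha,\beta,n)\quad\Longrightarrow\quad w(\alpha',\beta,n)=w(\alpha,\beta,n). \tag{2}$$

Let $j:V_\theta\to M$ be the ultrapower embedding given by $\mathcal U$. The model $M$ may be ill-founded. By Łoś's theorem, (1) and (2) transfer to $M$. Suppose, for a contradiction, that $j(\delta)$ has externally fewer than $\kappa$ members for each $\delta<\kappa$.

Call a member of $j(\kappa)$ *low* if it is below $j(\delta)$ for some $\delta<\kappa$, and *high* otherwise. By regularity, any set of fewer than $\kappa$ low elements lies below a single such $j(\delta)$. The element $a=[\mathrm{id}]$ is high. For $\alpha<\kappa$ and members $n$ of $j(\omega)$, put
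$$w_\alpha(n)=j(w)(j(\alpha),a,n).$$

By (2), if $w_\alpha(n)$ is high, then $w_{\alpha'}(n)=w_\alpha(n)$ whenever $\alpha\le\alpha'<\kappa$. There are fewer than $\kappa$ values of $n$. So there is $\alpha_0<\kappa$ such that each $n$ satisfies one of the following:

- $w_\alpha(n)$ is low for all $\alpha<\kappa$;
- $w_\alpha(n)$ is high and independent of $\alpha$ for $\alpha_0\le\alpha<\kappa$.

Choose $\delta_0$ with $\alpha_0<\delta_0<\kappa$ such that all low values of $w_{\alpha_0}$ are below $j(\delta_0)$. Then
$$\{n:w_{\alpha_0}(n)\text{ is high}\}=\{n:w_{\alpha_0}(n)\ge j(\delta_0)\}.$$
This set is definable in $M$ and contains $0$. It is bounded in $j(\omega)$, because in $M$ the walk reaches $j(\alpha_0)$. Hence it has a largest element $n$. Put $u=w_{\alpha_0}(n)$.

For every $\alpha\ge\alpha_0$ we have $w_\alpha(n)=u$, and $w_\alpha(n+1)=\min(C_u\setminus j(\alpha))$ is low. So the low members of $C_u$ are not bounded by any $j(\alpha)$. Therefore $C_u$ has at least $\kappa$ members.

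On the other hand, choose $\delta\in C$ with $\min C_u<j(\delta)$. Since $u$ is high, (1) shows that $C_u$ injects into $j(\delta)$. So $C_u$ has fewer than $\kappa$ members, a contradiction. ∎

**Proof of Theorem A(3).** We verify condition (c). Let $F:\mathbf{Set}\to\mathbf{Set}$ be lex. Let $E\subseteq\theta$ be the club of limit points of the set of $F$-closed cardinals. Since $\theta$ is Mahlo, $E$ has a least regular member $\kappa$. Then $\kappa$ is $F$-closed, and $E\cap\kappa$ is a club in $\kappa$ consisting of singular cardinals.

By Lemmas 3.1 and 5.1, $F$ preserves unions of $\kappa$-chains. Thus $F\kappa=\bigcup_{\alpha<\kappa}F\alpha$ has cardinality at most $\kappa$. ∎

## 6. A lex functor with no infinite fixed point

Theorem A(4) follows from A(2), A(3) and the next proposition.

**Proposition 6.1.** Suppose that $\theta$ is not Mahlo and that $V_\theta$ has arbitrarily large strongly compact cardinals. Then there is a lex $F:\mathbf{Set}\to\mathbf{Set}$ with $|F\lambda|>\lambda$ for every infinite cardinal $\lambda<\theta$.

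*Proof.* Call a cardinal *compact* if it is $\omega$ or strongly compact, as computed in $V_\theta$ or in the elementary extension under discussion. A compact $\rho$ is regular. For each $\mu\ge\rho$, the set $[\mu]^{<\rho}$ carries a $\rho$-complete ultrafilter that is *fine*, meaning that it contains $\{\sigma:\alpha\in\sigma\}$ for every $\alpha<\mu$.

Since $\theta$ is not Mahlo, there is a continuous, strictly increasing sequence $(\lambda_\xi)_{\xi<\theta}$ in $\theta$ such that $\lambda_0=\omega$ and each later $\lambda_\xi$ is a singular limit of compact cardinals.

We build an elementary chain $(M_\xi)_{\xi\le\theta}$ of possibly ill-founded models, with $M_0=(V_\theta,\in)$ and unions at limit stages. Elements of $M_0$ are called *standard*. For $x\in M_\xi$, put
$$[x]_\xi=\{y\in M_\xi:M_\xi\models y\in x\}.$$
We arrange the following for all $\xi<\theta$.

- (i) $[x]_\xi$ is small for every $x\in M_\xi$.
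- (ii) $[\delta]_{\xi+1}=[\delta]_\xi$ for every standard $\delta<\lambda_\xi$.
- (iii) For every standard regular $\kappa\in[\lambda_\xi,\lambda_{\xi+1})$, some member of $[\kappa]_{\xi+1}$ lies above every standard $\alpha<\kappa$.

Condition (i) persists at limit stages below $\theta$, because $\theta$ is regular.

Suppose $M_\xi$ has been constructed. We first find a compact cardinal $\rho$ of $M_\xi$ such that
$$\delta<\rho\le\lambda_\xi\qquad\text{for all standard }\delta<\lambda_\xi .$$
For $\xi=0$, take $\rho=\omega$. For $\xi>0$, the cardinal $\nu=\operatorname{cf}\lambda_\xi$ lies in $[\lambda_\eta,\lambda_{\eta+1})$ for some $\eta<\xi$, because $\lambda_\xi$ is singular. By (iii), some $i\in[\nu]_\xi$ is above all standard members of $\nu$. Take a standard increasing cofinal sequence $s:\nu\to\lambda_\xi$ of compact cardinals, and let $\rho=s(i)$, evaluated in $M_\xi$.

Within $M_\xi$, choose a $\rho$-complete fine ultrafilter $D$ on $P=[\lambda_{\xi+1}]^{<\rho}$. Let $M_{\xi+1}$ be the internal ultrapower. Its elements are the functions on $P$ in the sense of $M_\xi$, modulo $D$. Since $M_\xi\models\mathrm{ZFC}$, Łoś's theorem holds, and constant functions identify $M_\xi$ with an elementary submodel of $M_{\xi+1}$. We check the three conditions.

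- For (i), each member of the class of a function $h$ is represented by a function $P\to\{\emptyset\}\cup\bigcup\operatorname{ran}h$ of $M_\xi$. These functions are the members of a single set of $M_\xi$, so there are fewer than $\theta$ of them.
- For (ii), $M_\xi$ satisfies that any function $P\to\delta$ is constant on a member of $D$, since $\delta<\rho$.
- For (iii), the function $\sigma\mapsto\sup(\sigma\cap\kappa)$ takes values in $\kappa$, since $\kappa\ge\rho$ is regular. By fineness, its class is above every standard $\alpha<\kappa$.

Now define $FA=[A]_\theta$, and let $Ff$ be the action of $f$ in $M_\theta$. By elementarity, $F$ is a functor preserving singletons, binary products and equalisers. If $\delta<\lambda_\xi$, then (ii) gives $F\delta=[\delta]_\xi$, which is small by (i). Hence $F$ takes values in $\mathbf{Set}$.

By (iii), $F\kappa\ne\bigcup_{\alpha<\kappa}F\alpha$ for every regular $\kappa<\theta$. Lemma 3.2(a) now gives $|F\lambda|>\lambda$ for every infinite $\lambda<\theta$. ∎

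## 7. Limits that always exist

Let $\widehat{\mathcal L}_S$ be the category of lex functors from $\mathbf{Set}^S$ to the category of *all* sets, not necessarily small. We regard $\mathcal L_S$ as its full subcategory of small-valued functors.

The objects and arrows of $\mathbf{Set}^S$ form a set, so the standard theory of lex functors applies [AR, Chapter 1]. Write $h^A$ for the functor represented by $A$.

- $\widehat{\mathcal L}_S$ has all set-indexed colimits, and filtered colimits are pointwise.
- The assignment $A\mapsto h^A$ takes finite limits to finite colimits.
- Each $F$ is the filtered colimit of the $h^A$, indexed by its elements $(A,a)$.

An object of $\mathcal L_S$ is accessible exactly when it is a *small* filtered colimit of representables.

**Lemma 7.1.** $\mathcal L_S$ is closed in $\widehat{\mathcal L}_S$ under small filtered colimits, regular quotients, and colimits of small diagrams with at most one non-accessible vertex.

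*Proof.* The statement about filtered colimits is clear.

Let $\gamma:F\to Q$ be a regular epimorphism with $F\in\mathcal L_S$. The injective objects of $\mathbf{Set}^S$ are the families of nonempty sets. Define
$$Q'A=\{x\in QA:\ Qf(x)\in\operatorname{im}\gamma_E\text{ for all }f:A\to E\text{ with }E\text{ injective}\}.$$
This is a subfunctor of $Q$ containing the image of $\gamma$. In particular, $Q'1=1$.

Membership in $Q'A$ can be tested on any one monomorphism from $A$ into an injective object, because every $f$ extends along it. Testing on a product of such monomorphisms shows that $Q'$ preserves binary products. The same test shows that $Q'A=QA\cap Q'B$ whenever $A\subseteq B$, so $Q'$ preserves equalisers.

Thus $\gamma$ factors through the monomorphism $Q'\to Q$ of $\widehat{\mathcal L}_S$, and hence $Q'=Q$. Each $QA$ therefore embeds in some $\operatorname{im}\gamma_E$, which is small.

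For the last statement, write $F\in\mathcal L_S$ as a filtered colimit of representables $h^A$. Then
$$F+h^B\cong\operatorname{colim}h^{A\times B}\cong F((-)^B),$$
which lies in $\mathcal L_S$. Taking small filtered colimits, we get $F+G\in\mathcal L_S$ for every accessible $G$. By induction and another small filtered colimit, $F+\sum_iG_i\in\mathcal L_S$ for every small family of accessible $G_i$. Finally, a colimit is a regular quotient of the coproduct of its vertices. ∎

**Proof of Theorem B(1).** With Lemma 7.1 available, we can use the fibrational argument of [G, Theorem 6.3].

Let $(X_k,I_k)$ be a diagram of one of the stated kinds. Let $Z$ be the limit of the sets of points, with projections $\pi_k$. Reindexing gives a diagram of the opposite shape of lex comonads
$$K_k=\pi_k^{-1}I_k\Pi_{\pi_k}$$
on $\mathbf{Set}^Z$. If $I_k$ is accessible, so is $K_k$.

The category of lex endofunctors of $\mathbf{Set}^Z$ is $(\mathcal L_Z)^Z$. By Lemma 7.1, the $K_k$ have a colimit $K$ there. The forgetful functor from comonoids in any monoidal category creates colimits. So $K$ is also their colimit as lex comonads, and hence is the limit in the fibre over $Z$.

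For a function $h:P\to Z$, the functor $L\mapsto h^{-1}L\Pi_h$ on lex endofunctors has right adjoint $L'\mapsto\Pi_hL'h^{-1}$. Every reindexing functor therefore preserves this limit. By (G2), maps $P\to(Z,K)$ over $h$ correspond to cones over the functions $\pi_kh$.

So $(Z,K)$ is the limit in the underlying category of $\mathbf{Ion}$. It is a 2-dimensional limit because $\mathbf{Ion}$ has tensors [Ke, §3.8]. ∎

## 8. The obstruction to products

The following notion is modelled on Silver's finest partitions for indecomposable ultrafilters [Si].

**Definition 8.1.** An *indecomposable system* in $\mathbf{Set}^S$ consists of an object $B$ and, for each $\xi<\theta$, a morphism $p_\xi:A_\xi\to B$ and a filter $\Phi_\xi$ on $A_\xi$. We require that all the $\Phi_\xi$ have the same image filter on $B$, and that:

- (I1) every function $A_\xi\to\xi$, when restricted to a suitable member of $\Phi_\xi$, is constant on the fibres of $p_\xi$;
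- (I2) $p_\xi$ is not injective on any member of $\Phi_\xi$.

A functor $F\in\mathcal L_S$ *realises* the system if there are elements $a_\xi\in FA_\xi$, with a common image $b\in FB$, such that $\Phi_{a_\xi}=\Phi_\xi$.

Put $\mu_\xi=\aleph_0+|\xi|+|B|+\sum_{\eta<\xi}|A_\eta|$. Call the system *sparse* if (I1) holds for all functions from $A_\xi$ to sets of cardinality at most $2^{\mu_\xi}$. Since $\theta$ is inaccessible, every system has a sparse subsystem, chosen by recursion. A functor realising the system also realises the subsystem.

The functor $G$ below is a version, relative to $B$, of the Reiterman–Blass example.

**Proposition 8.2.** Every sparse system is realised by some $G\in\mathcal L_S$ with the following property: if $F\in\mathcal L_S$ realises the system, then $F$ and $G$ have no coproduct in $\mathcal L_S$.

*Proof.* *Construction.* Consider the objects
$$Y=X_1\times_B\dots\times_BX_n\qquad(n\ge1,\quad\xi_1<\dots<\xi_n,\quad X_k\in\Phi_{\xi_k}).$$
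They form a cofiltered system under adding and shrinking factors. Let $G=\operatorname{colim}_Yh^Y$ in $\widehat{\mathcal L}_S$, and let $r_\xi\in GA_\xi$ be the class of the projection to $A_\xi$.

By the Yoneda lemma, a morphism $G\to H$ amounts to a choice of images $x_\xi\in HA_\xi$ for the $r_\xi$. The only conditions are that the $x_\xi$ have a common image in $HB$ and that $\Phi_\xi\subseteq\Phi_{x_\xi}$.

The filter $\Phi_{r_\xi}$ is generated by the images of the projections $Y\to A_\xi$. For $\xi=\xi_k$, such an image is
$$X_k\cap\bigcap_{l\ne k}p_\xi^{-1}\big(p_{\xi_l}(X_l)\big).$$
It belongs to $\Phi_\xi$, because the image filters on $B$ agree. Hence $\Phi_{r_\xi}=\Phi_\xi$.

*$G$ is small-valued.* Every object embeds in some $\Delta D$, so it suffices to bound $G\Delta D$. Choose $0<\zeta<\theta$ with $|D|\le\mu_\zeta$. Represent an element of $G\Delta D$ by a function $f:Y\to D$, where we may assume $\xi_1=0$.

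Suppose $\xi=\xi_n\ge\zeta$, and write $Y=Y'\times_BX_n$. Each $x\in X_n$ gives a partial function $f(-,x)$ from $Y'$ to $D$. There are at most $2^{\mu_\xi}$ such partial functions. By sparseness, we may shrink $X_n$ so that $f(-,x)$ depends only on $p_\xi(x)$. Next, shrink $X_1$ to $X_1\cap p_0^{-1}(p_\xi(X_n))$. The projection $Y\to Y'$ is now surjective, and $f$ factors through it.

This removes the last index. Repeating the argument, we can represent every element using only indices below $\zeta$. There are fewer than $\theta$ such representatives. So $G\in\mathcal L_S$, and $G$ realises the system.

*There is no coproduct.* Let $F$ realise the system through $(a_\xi)$ and $b$. Suppose that $i:F\to K$ and $i':G\to K$ form a coproduct in $\mathcal L_S$. Let $\chi_\xi:A_\xi\times A_\xi\to\Delta2$ classify the diagonal, and put
$$e_\xi=K\chi_\xi\big(i(a_\xi),i'(r_\xi)\big)\in K\Delta2 .$$
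The set $K\Delta2$ is small, so $e_\xi=e_\eta$ for some $\xi\ne\eta$.

Any morphisms $u:F\to H$ and $v:G\to H$ in $\mathcal L_S$ factor through $K$. Since $H$ is lex, $u(a_\xi)=v(r_\xi)$ holds exactly when $e_\xi$ is sent to the element "true" of $H\Delta2$. The same holds for $\eta$. Therefore, for all such $u$ and $v$,
$$u(a_\xi)=v(r_\xi)\iff u(a_\eta)=v(r_\eta). \tag{3}$$

Let $R=\operatorname{colim}_{X\in\Phi_\eta}h^X$, an accessible functor. Let $H$ be the pushout of $F\leftarrow h^B\to R$, where the two maps are given by $b$ and $p_\eta$. By Lemma 7.1, $H\in\mathcal L_S$.

Let $u:F\to H$ be the coprojection, and let $a'\in HA_\eta$ be the image of the universal element of $R$. Define $v:G\to H$ by
$$v(r_\eta)=a',\qquad v(r_\nu)=u(a_\nu)\quad(\nu\ne\eta).$$
By (3), $u(a_\eta)=a'$.

Now $F$ is the filtered colimit of the $h^C$, indexed by elements $c\in FC$ together with morphisms $t:C\to A_\eta$ satisfying $Ft(c)=a_\eta$. Hence $H$ is the filtered colimit of the functors $h^{C\times_BX}$, with $X\in\Phi_\eta$. The elements $u(a_\eta)$ and $a'$ are represented by $(y,x)\mapsto t(y)$ and $(y,x)\mapsto x$ respectively.

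These two maps must therefore agree on some $C\times_BX$. It follows that $p_\eta$ is injective on $t(C)\cap X$. This set belongs to $\Phi_\eta$ by (F2), contradicting (I2). ∎

**Corollary 8.3.** If an indecomposable system exists, there is an unbounded two-point ionad $X$ such that $X\times X$ does not exist.

*Proof.* By forgetting the maps to $S$, we may assume $S=1$. Pass to a sparse subsystem and put $X=\mathrm{Gl}(G)$. By Proposition 8.2 with $F=G$, and Lemma 2.1, the product $X\times X$ does not exist. By Theorem B(1), $X$ is unbounded. ∎

**Proof of Theorem B(2).** Take $S=B=1$. Let $A_\xi$ be a measurable cardinal between $\xi$ and $\theta$, and let $\Phi_\xi$ be an $A_\xi$-complete nonprincipal ultrafilter on it. This is an indecomposable system, so Corollary 8.3 applies.

The filter of any element of $G$ is an image of a finite product of the $\Phi_\xi$. It is therefore closed under countable intersections. So $G$, and hence $\mathrm{Gl}(G)$, is $\omega$-tame. ∎

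We finish by showing that, under SCH, every tame non-accessible functor exhibits this obstruction.

**Proposition 8.4.** Assume SCH. Every tame, non-accessible $F\in\mathcal L_S$ realises an indecomposable system.

*Proof.* By Lemma 3.2(c) and then (a), $F$ preserves unions of $\kappa$-chains for some regular $\kappa$. By Lemma 3.2(b), it is also $\kappa$-tame. Let $\Sigma$ be the set of $F$-closed $\lambda>\kappa+|S|$ such that $\operatorname{cf}\lambda=\kappa$ and $2^\lambda=\lambda^+$. By SCH, $\Sigma$ is stationary in $\theta$.

Fix $\lambda\in\Sigma$. Preservation of unions of $\kappa$-chains gives $\varphi_F(\lambda)\le\lambda$. Lemma 3.2(c) gives $\varphi_F(\lambda^+)\le\lambda^+$, so $F$ also preserves unions of $\lambda^+$-chains. Using first a $\lambda^+$-chain and then a $\kappa$-chain, we obtain:

$(**)$ If $|D|\le\lambda^+$, each element of $F\Delta D$ lies in $F\Delta D'$ for some $D'\subseteq D$ with $|D'|<\lambda$.

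There is an element $a\in FA$, for some $A$, such that no member of $\Phi_a$ has cardinality $<\lambda$. Otherwise, the elements $(A,a)$ with $|A|<\lambda$ would form an essentially small cofinal part of the canonical filtered diagram for $F$, and $F$ would be accessible.

By (F1) and $\varphi_F(\lambda)\le\lambda$, there are functions $f_i:A\to\lambda$, for $i<\lambda$, such that every function $A\to\lambda$ agrees with one of them on a member of $\Phi_a$. Let
$$p=(f_i)_{i<\lambda}:A\to\Delta(\lambda^\lambda).$$
Since $|\lambda^\lambda|=\lambda^+$, $(**)$ and (F2) give a subset $D'\subseteq\lambda^\lambda$ of cardinality $\delta_\lambda<\lambda$ such that $A_\lambda=p^{-1}(\Delta D')$ lies in $\Phi_a$.

Restricting $p$ and identifying $D'$ with $\delta_\lambda$, we get a morphism $p_\lambda:A_\lambda\to\Delta\delta_\lambda$ and an element $a_\lambda=a\in FA_\lambda$. Every function $A_\lambda\to\lambda$ agrees with some $f_i$ on a member of $\Phi_{a_\lambda}$, and there it is constant on the fibres of $p_\lambda$. Also $|\Delta\delta_\lambda|<\lambda$, so $p_\lambda$ is not injective on any member of $\Phi_{a_\lambda}$.

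By Fodor's lemma, $\delta_\lambda$ takes a constant value $\delta$ on a stationary subset of $\Sigma$. Since $F\Delta\delta$ is small, $Fp_\lambda(a_\lambda)$ takes a constant value $b$ for unboundedly many of these $\lambda$. Listing them in increasing order gives an indecomposable system over $B=\Delta\delta$, with common image filter $\Phi_b$. It is realised by $F$. ∎

**Proof of Theorem B(3).** If $X$ is bounded, then all products $X\times Y$ exist by Theorem B(1).

Suppose that $(X,I)$ is tame and unbounded. Then some component $I_x\in\mathcal L_X$ is tame and non-accessible. By Propositions 8.4 and 8.2, there is $G\in\mathcal L_X$ that has no coproduct with $I_x$. By Lemma 2.1, $X\times\mathrm{Gl}(G)$ does not exist.

If $\mathbf{Ion}$ is complete and cocomplete, then every ionad is tame by Theorem A(2), and hence bounded by what we have just proved. Conversely, if every ionad is bounded, then $\mathbf{Ion}$ is complete and cocomplete by Garner's theorems. ∎

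The same results give an exact criterion for the existence of unbounded ionads, the question raised in [G, Remark 3.8].

**Corollary 8.5.** Assume that $\theta$ is Mahlo and that SCH holds. The following are equivalent:

1. there is an unbounded ionad;
2. there is an indecomposable system;
3. some two-point ionad has no product with itself;
4. $\mathbf{Ion}$ is not complete.

*Proof.* Every ionad is tame by Theorem A, so (1)⇒(2) follows from Proposition 8.4. The implication (2)⇒(3) is Corollary 8.3, and (3)⇒(4) is trivial. Finally, (4)⇒(1) is the contrapositive of [G, Theorem 6.3]. ∎
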